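\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\hone}{\dot{H}^{1}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the support theorem for semilinear radiation fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the support theorem of Baskin and S\'a Barreto for the radiation fields of radial solutions to critical semilinear wave equations in $\R^3$. The proof consists of three integrations along light rays and Gronwall's inequality, and it extends to radial $L^2$ data. We also show that a compactly supported radiation field with integral zero need not come from compactly supported data.
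\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the radial support theorem of Baskin and S\'a Barreto~\cite{BSB} for critical semilinear wave equations in $\R^3$. Once the solution is given, the proof needs only conservation of energy, finite speed of propagation, and one-variable calculus.

The equation is
\begin{equation}\label{CP}
  (\p_t^2-\Delta)u+f(u)=0,\qquad u(0,z)=\phi(z),\quad \p_tu(0,z)=\psi(z),\qquad z\in\R^3,
\end{equation}
where $f(u)=uf_0(|u|^2)$ and $u$ may be complex valued. Its energy is
\[
  E=\int_{\R^3}\Big(\tfrac12|\p_tu|^2+\tfrac12|\nabla u|^2+P(u)\Big)\,dz,
  \qquad P(u)=\tfrac12\int_0^{|u|^2}f_0(\lambda)\,d\lambda .
\]
We keep the hypotheses of \cite{BSB}: $f_0$ is smooth and nonnegative, $uf'(u)$ is comparable to $f(u)$, $P$ is convex, and, for some $c_1,c_2>0$,
\begin{equation}\label{growth}
  c_1|u|^5\le |f(u)|\le c_2|u|^5 .
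\end{equation}
Our arguments use only \eqref{growth} and the sign of $f_0$.

For $\phi,\psi\in C_0^\infty(\R^3)$, equation \eqref{CP} has a unique global smooth solution \cite{Struwe,Grillakis}.\footnote{The existence results we quote are written for $f(u)=|u|^4u$. As in \cite{BSB}, they are part of the setting for general $f$, since they are needed to define the radiation fields.} Its energy is constant, and if the data vanish for $|z|\ge\rho$, then $u$ vanishes for $|z|\ge\rho+|t|$. Radial data give a radial solution, which we write as $u(t,r)$ with $r=|z|$. Following Friedlander~\cite{Friedlander}, its forward and backward \emph{radiation fields} are
\begin{equation}\label{radf}
  \mcl_\pm(\phi,\psi)(s)=\lim_{r\to\infty}r\,(\p_tu)(s\pm r,r).
\end{equation}
When $f=0$ they are derivatives of Radon transforms of the data. The main theorem of \cite{BSB} is a nonlinear counterpart of the support theorem for that transform \cite{Helgason}:\footnote{Statement numbers in \cite{BSB} refer to the arXiv version dated December 19, 2012.}

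\begin{thm}[{\cite[Theorem 1.1]{BSB}}]\label{main}
Suppose that $\psi\in C_0^\infty(\R^3)$ is radial and that $\mcl_+(0,\psi)(s)=0$ for all $s\le -R$. Then $\psi$ vanishes on $\{|z|\ge R\}$.
\end{thm}

The same argument gives the version with two radiation fields. Past null infinity is parametrized in \eqref{radf} by $s=t+r$, so the half-line that corresponds to $s\le-R$ under time reversal is $s\ge R$.

\begin{thm}[{cf.\ \cite[Theorem 7.6]{BSB}}]\label{twosided}
Suppose that $\phi,\psi\in C_0^\infty(\R^3)$ are radial, that $\mcl_+(\phi,\psi)(s)=0$ for $s\le-R$, and that $\mcl_-(\phi,\psi)(s)=0$ for $s\ge R$. Then $\phi$ and $\psi$ vanish on $\{|z|\ge R\}$.
\end{thm}

The proof in \cite{BSB} compactifies spacetime, shows by pointwise decay and energy estimates of all orders that $ru$ is smooth up to null infinity, and then applies unique continuation step by step. A second route to results of this kind is the channel of energy method, developed by Duyckaerts, Kenig and Merle for the focusing equation; see \cite[Lemma 3.4]{DKM12}, \cite[Section 2]{DKM13} and \cite{DKM19}. There one truncates the data near the edge of their support, compares the solution with a free wave by the small data theory, and applies a lower bound for the exterior energy. For nonradial data, Lei, Ren and Yang~\cite{LRY} obtain related results from Carleman estimates.

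The closest argument to ours is that of Shen~\cite[Lemmas 4.1 and 4.2]{Shen}, for non-radiative solutions of subcritical equations. He obtains a power bound for $u$ from the small data theory, and integrates along outgoing rays to turn it into a bound for the derivatives of $ru$. We use the same integration, but we replace the power bound by the maximum $m(r)$ of $|u(\cdot,r)|$ outside the light cone. One more integration, back to $t=0$, then gives the closed inequality
\begin{equation}\label{closed}
  m(r)\le c_2\int_r^\infty \sigma\, m(\sigma)^5\,d\sigma
\end{equation}
for every $r\ge R$ at once, and Gronwall's inequality shows that $m=0$. No small data theory, truncation, regularity at infinity, or continuation in the radius is involved.

Whether Theorem~\ref{main} holds for $L^2$ data was left open in \cite{BSB}. The inequality \eqref{closed} settles this as well. The result is in the spirit of the classification of non-radiative solutions in \cite{DKM13}, and our point is the directness of the proof.

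\begin{thm}\label{L2}
Suppose that $\psi\in L^2(\R^3)$ is radial and that $\mcl_+(0,\psi)(s)=0$ for almost every $s\le-R$. Then $\psi=0$ almost everywhere on $\{|z|\ge R\}$.
\end{thm}

There is a second statement in the introduction of \cite{BSB}. Theorem 1.2 there asserts that every compactly supported $F\in L^2(\R)$ with integral zero is the forward radiation field of compactly supported radial data, and it then bounds their support by means of the two-sided theorem above. We do not reprove that statement, because its first assertion is false:

\begin{thm}\label{counter}
Let $G\in C_0^\infty(\R)$ be nonnegative and not identically zero. Then there is no radial, compactly supported pair $(\phi,\psi)\in\hone(\R^3)\times L^2(\R^3)$ with $\mcl_+(\phi,\psi)=G'$.
\end{thm}

Section~\ref{sec:smooth} contains the complete proofs of Theorems~\ref{main} and~\ref{twosided} and does not depend on the later sections. Section~\ref{sec:finite} treats data of finite energy and proves Theorem~\ref{L2}, and Section~\ref{sec:compact} proves Theorem~\ref{counter}. In the first three theorems we may and do assume that $R>0$, since for $R\le0$ the hypotheses hold with every positive radius.

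\subsection{Acknowledgements}
The reduction of the radial equation to transport equations is classical; Kenig and Merle~\cite{KM} used it to prove decay estimates for nondispersive solutions. The Cauchy--Schwarz estimate \eqref{apriori} has counterparts in \cite{DKM13} and \cite{Shen}. Theorem~\ref{counter} was suggested by the computation of nonlinear tails by Szpak, Bizo\'n, Chmaj and Rostworowski~\cite{SBCR}, where the amplitude of the tail is the integral of a power of the wave profile.

\section{The support theorem for $C_0^\infty(\R^3)$ data}\label{sec:smooth}

For a smooth radial solution $u$ of \eqref{CP}, set
\[
  w=ru,\qquad h=rf(u),\qquad a=(\p_t-\p_r)w,\qquad b=(\p_t+\p_r)w .
\]
Then $(\p_t^2-\p_r^2)w=-h$, and so
\begin{equation}\label{transport}
  (\p_t+\p_r)a=-h,\qquad (\p_t-\p_r)b=-h,\qquad a+b=2r\,\p_tu .
\end{equation}
We will use Gronwall's inequality in the following form.

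\begin{lemma}\label{gronwall}
Let $m\ge0$ be continuous on $[R,\infty)$, with $rm(r)$ bounded. If there is a constant $C$ such that $m(r)\le C\int_r^\infty\sigma\,m(\sigma)^5\,d\sigma$ for all $r\ge R$, then $m=0$.
\end{lemma}

\begin{proof}
Call the right side $J(r)$. Since $rm(r)$ is bounded, $-J'=Crm^5\le Kr^{-3}m\le Kr^{-3}J$ for some constant $K$. Thus $e^{-K/(2r^2)}J(r)$ is nondecreasing. It is also nonnegative and tends to $0$ as $r\to\infty$, so it vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Choose $\rho>0$ so that the data vanish for $r\ge\rho$, and let
\[
  D=\{(t,r):0\le t\le r-R\},\qquad m(r)=\max_{0\le t\le r-R}|u(t,r)| .
\]
If $(t,r)\in D$, then $t\le r$, so $u(t,r+\rho)=0$ by finite speed of propagation. By the Cauchy--Schwarz inequality and conservation of energy,
\begin{equation}\label{apriori}
  r|u(t,r)|\le\int_r^{r+\rho}\sigma|\p_ru(t,\sigma)|\,d\sigma\le\sqrt{\rho E}.
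\end{equation}
Hence $rm(r)$ is bounded, and
\[
  I(r)=c_2\int_r^\infty\sigma\,m(\sigma)^5\,d\sigma
\]
is finite and decreases to $0$. From a point $(t,r)\in D$ we draw the two rays
\[
  \gamma_-=\{(t+r-\sigma,\sigma):r\le\sigma\le t+r\},\qquad
  \gamma_+=\{(t-r+\sigma,\sigma):\sigma\ge r\}.
\]
Both lie in $D$ (see Figure~\ref{fig:rays}), so \eqref{growth} gives $\int_{\gamma_\pm}|h|\,d\sigma\le I(r)$.

\begin{figure}[htp]
  \centering
  \begin{tikzpicture}[scale=0.9]
    \fill[gray!20!white] (1,0) -- (7,0) -- (7,3.5) -- (4.5,3.5) -- cycle;
    \draw[->] (0,0) -- (7.5,0) node[anchor=north]{$\sigma$};
    \draw[->] (0,0) -- (0,3.7) node[anchor=east]{time};
    \draw (1,0) node[anchor=north]{$R$} -- (4.5,3.5);
    \draw[dashed] (3.4,0) node[anchor=north]{$r$} -- (3.4,2.4);
    \draw[very thick] (3.4,1.3) -- (4.7,0) node[anchor=north]{$t+r$};
    \draw[very thick,->] (3.4,1.3) -- (5.6,3.5);
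    \fill (3.4,1.3) circle (2pt);
    \node at (4.05,1.3) {$(t,r)$};
    \node at (4.6,0.6) {$\gamma_-$};
    \node at (5.1,2.5) {$\gamma_+$};
    \node at (6.3,1.3) {$D$};
  \end{tikzpicture}
  \caption{The region $D$ and the rays $\gamma_\pm$. The maximum defining $m(r)$ is taken over the dashed segment.}
  \label{fig:rays}
\end{figure}

We first integrate the equation for $b$ along $\gamma_-$ and obtain
\[
  |b(t,r)|\le|b(0,t+r)|+I(r).
\]
Since the data have compact support, $b\to0$ as $r\to\infty$ in $D$.

It follows that $a=2r\p_tu-b$ tends along $\gamma_+$ to $2\mcl_+(0,\psi)(t-r)$, which is zero because $t-r\le-R$. Integrating the equation for $a$ along $\gamma_+$, we find that
\begin{equation}\label{abound}
  |a(t,r)|=\Big|\int_{\gamma_+}h\,d\sigma\Big|\le I(r)\qquad\text{in } D.
\end{equation}

Finally, we integrate $(\p_t-\p_r)w=a$ along $\gamma_-$. Since $w=0$ at time $0$,
\[
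  r|u(t,r)|=\Big|\int_r^{t+r}a(t+r-\sigma,\sigma)\,d\sigma\Big|\le tI(r)\le rI(r).
\]
Thus $m\le I$, which is \eqref{closed}, and Lemma~\ref{gronwall} shows that $u=0$ in $D$. Therefore $\psi=\p_tu(0,\cdot)$ vanishes for $r>R$, and by continuity for $r\ge R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twosided}]
Now let $D=\{|t|\le r-R\}$, and define $m$ and $I$ using this region. The estimate \eqref{apriori} is unchanged. The proof of \eqref{abound} did not use that $\phi=0$, and the ray $\gamma_+$ from any point of $D$ stays in $D$ and eventually has positive time. So $|a|\le I(r)$ throughout $D$. The solution $u(-t,z)$ has forward radiation field $-\mcl_-(\phi,\psi)(-s)$, and the same bound for it reads $|b|\le I(r)$. Hence $|\p_rw|=\frac12|b-a|\le I(r)$ in $D$.

Since $w(t,r+\rho)=0$, integrating over $\{t\}\times[r,r+\rho]$ gives $|w(t,r)|\le\rho I(r)$. Thus $m\le(\rho/R)I$, and $u=0$ in $D$ by Lemma~\ref{gronwall}.
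\end{proof}

\section{Radiation fields for radial data of finite energy}\label{sec:finite}

We begin by recalling how $\mcl_+$ is defined for data in $\hone(\R^3)\times L^2(\R^3)$. By Shatah and Struwe~\cite{SS}, equation \eqref{CP} has a unique solution with $(u,\p_tu)\in C(\R;\hone\times L^2)$ and $u\in L^5_{\mathrm{loc}}(\R;L^{10})$, and it obeys finite speed of propagation. By Bahouri and G\'erard~\cite{BG}, $u\in L^5(\R;L^{10})$, so that $f(u)\in L^1(\R;L^2)$.

Consider next the linear problem
\begin{equation}\label{linear}
  (\p_t^2-\Delta)u+g=0,\qquad (u,\p_tu)|_{t=0}=(\phi,\psi),
\end{equation}
and let $X$ be the space of radial triples $(\phi,\psi,g)\in\hone\times L^2\times L^1((0,\infty);L^2)$. For smooth, compactly supported triples, which are dense in $X$, put $F(s)=\lim_{r\to\infty}r\p_tu(s+r,r)$. The map $(\phi,\psi,g)\mapsto F$ extends by continuity to $X$, as we check below, and $\mcl_+(\phi,\psi)$ is by definition its value at $(\phi,\psi,f(u))$; see \cite[Section 3]{BSB}.

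For $t\ge0$ and $r>0$ we introduce the half-strips
\begin{align*}
  A(t,r)&=\{(\tau,\sigma):\tau+\sigma>t+r,\ \ -t-r<\tau-\sigma<t-r\},\\
  B(t,r)&=\{(\tau,\sigma):\tau+\sigma>t+r,\ \ t-r<\tau-\sigma<t+r\}.
\end{align*}
The first lies in $\{\tau>0,\ \sigma>r\}$, and its sections with $\tau$ or $\sigma$ fixed have length at most $2t$. The second lies in $\{\tau>t,\ \sigma>0\}$, and its sections have length at most $2r$.

\begin{lemma}\label{formulas}
The map $(\phi,\psi,g)\mapsto F$ extends to a bounded map from $X$ to $L^2(\R)$. For any triple in $X$, the solution $u$ of \eqref{linear} is continuous on $\{t\ge0,\ r>0\}$, and there $w=ru$ and $h=rg$ satisfy
\begin{align}
  w(t,r)&=w(0,t+r)+\int_{-t-r}^{t-r}F(s)\,ds+\frac12\iint_{A(t,r)}h\,d\tau\,d\sigma,\label{formA}\\
  w(t,r)&=-\int_{t-r}^{t+r}F(s)\,ds-\frac12\iint_{B(t,r)}h\,d\tau\,d\sigma.\label{formB}
\end{align}
\end{lemma}

\begin{proof}
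Suppose first that the triple is smooth and compactly supported, and extend $w$ and $h$ to odd functions of $r$. The equations \eqref{transport} then hold for all $r\in\R$. The second of them shows that $b=0$ when $t+r$ is large, so $a(s+r,r)\to2F(s)$, and the first gives
\begin{equation}\label{aformula}
  a(t,r)=2F(t-r)+\int_0^\infty h(t+\lambda,r+\lambda)\,d\lambda .
\end{equation}
At $t=0$ the left side is $r\psi-(r\phi)'$. Since $\int_\R|(r\phi)'|^2\,dr=\int_\R r^2|\phi'|^2\,dr$, Minkowski's inequality bounds $\|F\|_{L^2}$ by a multiple of the norm in $X$.

The derivative of $\tau\mapsto w(\tau,t+r-\tau)$ is $a(\tau,t+r-\tau)$. Inserting \eqref{aformula} and integrating over $0\le\tau\le t$ gives \eqref{formA}. Integrating over $t\le\tau\le t+r$ and using $w(t+r,0)=0$ gives \eqref{formB}. In both cases the factor $\frac12$ comes from the change of variables $(\tau,\lambda)\mapsto(\tau+\lambda,t+r-\tau+\lambda)$.

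It remains to see that each term is continuous on $X$. For the values of $w$, this follows from the energy inequality and the radial estimate $|u(t,r)|\le r^{-1/2}\|\nabla u(t)\|_{L^2}$, which also gives the continuity of $u$. For the integrals of $F$ it follows from the bound just proved. For the double integrals we use that $\|h(\tau,\cdot)\|_{L^2(0,\infty)}=(4\pi)^{-1/2}\|g(\tau)\|_{L^2(\R^3)}$ and that, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
  \iint_{A(t,r)}|h|\le\sqrt{2t}\int_0^\infty\|h(\tau,\cdot)\|_{L^2(r,\infty)}\,d\tau,\qquad
  \iint_{B(t,r)}|h|\le\sqrt{2r}\int_t^\infty\|h(\tau,\cdot)\|_{L^2(0,\infty)}\,d\tau .
\end{equation}
The lemma follows by density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{L2}]
Define $D$ and $m$ as in the proof of Theorem~\ref{main}, and apply Lemma~\ref{formulas} with $g=f(u)$. If $(t,r)\in D$, then $A(t,r)\subset D$, and \eqref{formA} reduces to
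\[
  r\,u(t,r)=\frac12\iint_{A(t,r)}h\,d\tau\,d\sigma .
\]
Integrating first in $\tau$ and using $t\le r$, we obtain \eqref{closed}. On the other hand, \eqref{CS} and dominated convergence give
\[
  N(r):=\sup_{\sigma\ge r}\sigma^{1/2}m(\sigma)\le\int_0^\infty\|h(\tau,\cdot)\|_{L^2(r,\infty)}\,d\tau\longrightarrow0
  \qquad\text{as } r\to\infty .
\]
Substituting $m(\sigma)\le N(r)\sigma^{-1/2}$ into \eqref{closed} yields $N(r)\le2c_2N(r)^5$, so $N(r)=0$ for large $r$. In particular $rm(r)$ is bounded, and Lemma~\ref{gronwall} shows that $u=0$ in $D$. Since $\psi$ is the limit in $L^2$ of $u(t)/t$ as $t\downarrow0$, it vanishes almost everywhere on $\{|z|\ge R\}$.
\end{proof}

\section{Some remarks about compactly supported radiation fields}\label{sec:compact}

In this section we prove Theorem~\ref{counter}. Besides Lemma~\ref{formulas}, we need one Strichartz estimate of Ginibre and Velo~\cite{GV}: if $(\phi,\psi)\in\hone\times L^2$ and $g\in L^1((0,\infty);L^2)$, then the solution of \eqref{linear} belongs to $L^4((0,\infty);L^{12})$.

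\begin{proof}[Proof of Theorem~\ref{counter}]
Suppose that such data exist, and choose $\rho$ so that they are supported in $\{r<\rho\}$ and $G$ is supported in $(-\rho,\rho)$. With $h=rf(u)$, formula \eqref{formB} becomes
\begin{equation}\label{formG}
  w(t,r)=G(t-r)-G(t+r)-\frac12\iint_{B(t,r)}h\,d\tau\,d\sigma .
\end{equation}

We first show that $u$ vanishes in the cone $K=\{t-r\ge\rho\}$. Let $S(\lambda)g$ denote the free wave with data $(0,g)$ at time $\lambda\ge0$. For radial $g$,
\[
  S(\lambda)g(r)=\frac1{2r}\int_{|r-\lambda|}^{r+\lambda}\sigma g(\sigma)\,d\sigma,
  \qquad \|S(\lambda)g\|_{L^6}\le C\|g\|_{L^2},
\]
where the bound comes from conservation of energy and Sobolev's inequality. If $(t,r)\in K$, then $G(t\pm r)=0$ and $B(t,r)\subset K$, so \eqref{formG} says that
\[
  u(t)=-\int_t^\infty S(\tau-t)\big(1_Kf(u)\big)(\tau)\,d\tau\qquad\text{in } K.
\]
By H\"older's inequality, the bounded function $n(t)=\|(1_Ku)(t)\|_{L^6}$ therefore satisfies
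\[
  n(t)\le C\int_t^\infty\|u(\tau)\|_{L^{12}}^4\,n(\tau)\,d\tau .
\]
The weight is integrable by the Strichartz estimate, so $n=0$ by Gronwall's inequality.

Together with finite speed of propagation, this shows that for positive times $h$ is supported in the strip $|\tau-\sigma|\le\rho$. We use the coordinates $s=\tau-\sigma$ and $y=\tau+\sigma$ there. The sections of the strip have length at most $2\rho$, so for $|s|\le\rho<y$, formula \eqref{formG} gives
\[
  |w(\tau,\sigma)-G(s)|\le\sqrt{\rho/2}\int_\tau^\infty\|h(\lambda,\cdot)\|_{L^2(0,\infty)}\,d\lambda .
\]
Hence $w\to G(s)$ as $y\to\infty$, uniformly for $|s|\le\rho$. Now $h=f_0(|u|^2)w$ and $c_1|w|^4\le\sigma^4f_0(|u|^2)\le c_2|w|^4$. Since $G\ge0$ and $y/\sigma\to2$, it follows that
\[
  y^4\re h\ge16c_1G(s)^5-o(1)\qquad\text{as } y\to\infty,
\]
uniformly for $|s|\le\rho$. As $G$ is not identically zero, $\re\int_{-\rho}^{\rho}h\,ds>0$ for all large $y$, and so $\re\iint_{B(0,r)}h>0$ for all large $r$. But \eqref{formG} with $t=0$ and $r>\rho$ says that this integral is zero, a contradiction.
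\end{proof}

\begin{remark}
The free wave $r^{-1}\big(G(t-r)-G(t+r)\big)$ has smooth, compactly supported radial data and radiation field $G'$. Thus the wave operator of \eqref{CP} does not preserve compact support. The step that fails in \cite[proof of Theorem 7.3]{BSB} is the choice of compactly supported corrections to the data in the fixed point scheme. By \eqref{formG}, a source in the outgoing strip at time $\tau$ affects the data out to a radius of about $2\tau$, and $\tau$ is unbounded.
\end{remark}

\end{document}
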